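\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bk}{{\bf k}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\DGBV}{{\mathcal D}{\mathcal G}{\mathcal B}{\mathcal V}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fl}{{\mathfrak l}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\begin{document}
\title{On Lie quasi-isomorphic DGBV algebras}
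\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Zhou proved that quasi-isomorphic DGBV algebras have isomorphic
formal Frobenius manifolds. We show that the quasi-isomorphism need not
respect the multiplication, except on cohomology, and that in this form the
theorem has a converse. The Frobenius manifolds are isomorphic if and only if
the underlying Lie algebras, with their two differentials, are
quasi-isomorphic in a way that identifies the Frobenius algebras on
cohomology. We also give a condition under which multiplicativity on
cohomology is automatic. It is necessary and sufficient when the cohomology
is even.
\end{abstract}
\maketitle

In genus zero, mirror symmetry and the Landau-Ginzburg/Calabi-Yau
correspondence assert that Frobenius manifolds of different origins are
isomorphic. Many of these come from a construction of Barannikov and
Kontsevich \cite{Bar-Kon}, axiomatized by Manin \cite{Man}. Its input is a
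DGBV (differential Gerstenhaber-Batalin-Vilkovisky) algebra with an integral,
whose two differentials $\delta$ and $\Delta$ satisfy the
$\delta\Delta$-lemma. One would therefore like to know exactly when two such
algebras give the same Frobenius manifold.

Cao and Zhou \cite[Theorem 3.2]{Cao-Zho} showed that a quasi-isomorphism
preserving all the structures is sufficient. The construction was later
placed in the homotopy theory of BV algebras by Drummond-Cole and Vallette
\cite{Dru-Val} and by Khoroshkin, Markarian and Shadrin \cite{Kho-Mar-Sha}.
Recently Wen \cite[Theorem 5.1]{Wen} extended the theorem of Cao and Zhou to
$BV_\infty$ quasi-isomorphisms of commutative $BV_\infty$ algebras, assuming
Hodge-to-de Rham degeneration, compatible pairings and a good basis. The
morphisms in all these works respect the multiplication of cochains, strictly
or up to coherent homotopy. They therefore preserve Massey products, which the
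Frobenius manifold does not determine, and so their existence is not a
necessary condition.

We obtain a necessary and sufficient condition by discarding the
multiplication of cochains. What remains is a Lie algebra with two
differentials. We prove that an isomorphism of the Frobenius algebras on
cohomology is an isomorphism of Frobenius manifolds if and only if it is
induced by quasi-isomorphisms of these Lie algebras (see
{\em Definition \ref{def:Lie}} and {\em Theorem \ref{thm:main}}). This holds
over any graded commutative $\bQ$-algebra, as in \cite{Cao-Zho}. Note that for
either differential alone the Lie algebra is quasi-isomorphic to an abelian
one. Over a field, we then ask whether multiplicativity can be discarded on
cohomology too. For even cohomology this is possible exactly when no nonzero
constant linear form is multiplicative on all tangent algebras of the
Frobenius manifold (see {\em Theorem \ref{thm:ring}}). Unlike \cite{Wen}, we
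keep the $\delta\Delta$-lemma. Example \ref{ex:degenerate} shows that
degeneration would not be enough.

Our method is to compare two universal solutions of the Maurer-Cartan equation
for $w\delta+\Delta$, one adapted to $\delta$ and one to $\Delta$. This is
reminiscent of Deligne's construction of twistor spaces \cite{Sim}. The change
of coordinates between them is a complete invariant of the Lie algebra, and it
turns out to be the logarithm of Barannikov's period map \cite{Bar}. That two
differentials together carry higher operations invisible to each of them is
known from the work of Angella and Tomassini \cite{Ang-Tom} and Stelzig
\cite{Ste}. Sopena-Gilboy \cite{Sop} has developed homotopy transfer for
algebras in bicomplexes. Our \S\ref{sec:Lie} gives an explicit normal form in
the spirit of her theory, with independent proofs.

\section{Transition series of bidifferential Lie algebras} \label{sec:Lie}

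Throughout, $\bk$ is a unital graded commutative $\bQ$-algebra. Gradings are by
$\bZ_2$, homomorphisms are even, and the Koszul sign rule is in force.

A {\em bidifferential Lie algebra} is a $\bk$-module $L$ with an odd bracket
$[\cdot\bullet\cdot]$, which is a Lie superalgebra bracket after reversal of
parity, and two odd derivations $\delta,\Delta$ of the bracket such that
$\delta^2=\Delta^2=\delta\Delta+\Delta\delta=0$. It satisfies the
{\em $\delta\Delta$-lemma} if
\begin{equation} \label{eqn:dd}
\Img\delta\cap\Ker\Delta=\Img\Delta\cap\Ker\delta=\Img\delta\Delta .
\end{equation}
Put $Z=\Ker\delta\cap\Ker\Delta$ and $H=H(L)=Z/\Img\delta\Delta$. Under
(\ref{eqn:dd}), $H$ maps isomorphically onto both $H(L,\delta)$ and
$H(L,\Delta)$ \cite[Lemma 1.1]{Cao-Zho}. We call $L$ {\em admissible} if
(\ref{eqn:dd}) holds, $H$ has a finite homogeneous basis, and the induced
bracket on $H$ is zero.

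\begin{definition} \label{def:Lie}
A {\em Lie homomorphism} is a linear map preserving the bracket, $\delta$ and
$\Delta$. It is a {\em Lie quasi-isomorphism} if its source and target satisfy
(\ref{eqn:dd}) and it induces an isomorphism on $H$. A {\em Lie equivalence}
is an isomorphism $H(L)\to H(L')$ which is a composite of such induced
isomorphisms and their inverses.
\end{definition}

If one member of a chain of Lie quasi-isomorphisms is admissible, then all
are. Let $L$ be admissible, and fix a linear section $i:H\to Z$. Let $w$ be an
even indeterminate, and set
$$D=w\delta+\Delta .$$

\begin{lemma} \label{lm:D}
Every $D$-closed $a\in L[w]$ has the form $i(h)+Db$, with $b\in L[w]$ and a
unique $h\in H[w]$. If $a$ involves only $w^p,\dots,w^q$, where $p<q$, then so
does $h$, and $b$ can be chosen to involve only $w^p,\dots,w^{q-1}$.
\end{lemma}

\begin{proof}
The coefficient of $w^p$ is $\Delta$-closed, so it equals $i(h_p)+\Delta b_p$.
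Subtract $w^p(i(h_p)+Db_p)$ from $a$, and repeat until only a multiple of
$w^q$ is left. Its coefficient lies in $Z$, so it equals
$i(h_q)+\delta\Delta c$, and $w^q\delta\Delta c=D(w^{q-1}\Delta c)$. For
uniqueness, suppose $i(h)=Db$, that is, $i(h_j)=\Delta b_j+\delta b_{j-1}$ for
all $j$. Then $\Delta b_j$ is $\delta$-closed and $\delta b_{j-1}$ is
$\Delta$-closed. By (\ref{eqn:dd}) both lie in $\Img\delta\Delta$, so $h_j=0$.
\end{proof}

We write $\langle a\rangle=h$. Let $t^\alpha$ be the coordinates dual to a
homogeneous basis $e_\alpha$ of $H$, and let $t=\sum t^\alpha e_\alpha$ be the
general even point of $H$. For a formal power series $X$, let $X_n$ be its
homogeneous part of order $n$. The variable $w$ does not count towards the
order, and each $X_n$ is polynomial in $w$. Maurer-Cartan elements, gauge
parameters and series to be substituted for $t$ have no constant term.

We recall the gauge action \cite{Gol-Mil}. Let $d$ be any odd derivation of
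the bracket, $X$ an even series and $\xi$ an odd one. With $P(u)=(e^u-1)/u$ and
$\ad_\xi=[\xi\bullet\cdot]$, put
$$F_d(X)=dX+\tfrac12[X\bullet X],\qquad
e^\xi *_d X=X-P(\ad_\xi)(d\xi+[X\bullet\xi]).$$
After $d$ and $d^2$ are adjoined to the Lie algebra, the second formula reads
$d+e^\xi*_dX=e^{\ad_\xi}(d+X)$. So it defines a group action, and bracketing
each side with itself gives
\begin{equation} \label{eqn:curv}
F_d(e^\xi*_dX)=e^{\ad_\xi}F_d(X)-P(\ad_\xi)\,d^2\xi .
\end{equation}

An even series $X$ with coefficients in $L$, in any finite set of variables, is
a {\em $\delta$-solution} if $F_\delta(X)=0$, the coefficients of $X_1$ lie in
$Z$, and those of $X_n$ lie in $\Img\Delta$ for $n\geq2$. These are the
normalized solutions of \cite{Bar-Kon, Man, Cao-Zho}. Exchanging $\delta$ and
$\Delta$ defines {\em $\Delta$-solutions}. The next lemma is the Lie algebra
form of \cite[Propositions 1.1 and 3.1]{Cao-Zho}.

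\begin{lemma} \label{lm:MC}
There is a $\delta$-solution with linear term $i(t)$. If the linear terms of
two $\delta$-solutions $X,X'$ have the same class in $H$, then
$X'=e^\alpha*_\delta X$ for some $\alpha$ with $\Delta\alpha=0$. The same
holds with $\delta$ and $\Delta$ exchanged.
\end{lemma}

\begin{proof}
Suppose $X$ has been found below order $n$. Then $[X\bullet X]_n$ is
$\delta$-closed by the Jacobi identity. It is $\Delta$-exact because the
bracket vanishes on $H(L,\Delta)$. By (\ref{eqn:dd}) it equals $-2\delta X_n$
for a $\Delta$-exact $X_n$.

If $X$ and $X'$ agree below order $n$, then $X_n-X'_n$ is $\delta$-closed and
$\Delta$-exact, hence equal to some $\delta\Delta b$. The series
$e^{\Delta b}*_\delta X$ agrees with $X'$ through order $n$. It is again a
$\delta$-solution, since $\Img\Delta$ is a $\delta$-stable ideal of
$\Ker\Delta$. The product of these successive gauge transformations converges.
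\end{proof}

Fix a $\delta$-solution $\Gamma(t)$ and a $\Delta$-solution $Y(t)$, both with
linear term $i(t)$. Since $\Delta\Gamma=0$ and $\delta Y=0$, we have
$F_D(w\Gamma)=F_D(Y)=0$. Write $\sim$ for gauge equivalence with respect to
$D$. In Lemma \ref{lm:MC} we have $wX'=e^\alpha*_D(wX)$, because
$D\alpha=w\delta\alpha$. So $wX\sim wX'$ for $\delta$-solutions, and similarly
$X\sim X'$ for $\Delta$-solutions.

\begin{lemma} \label{lm:unique}
Let $S,S'$ be even series with coefficients in $H[w]$, in any finite set of
variables. If $Y(S)\sim Y(S')$, then $S=S'$.
\end{lemma}

\begin{proof}
Put $X=Y(S)$ and $D_X=D+[X\bullet\cdot]$. Suppose that $e^\zeta*_DX=Y(S')$,
where $\zeta$ vanishes below order $n$. Since $i$ is injective, $S$ and $S'$
agree below order $n$, and then $i(S_n-S'_n)=D\zeta_n$. By Lemma \ref{lm:D},
$S_n=S_n'$ and $\zeta_n=i(h)+Db$ for some $h$ and $b$.

Differentiating $F_D(Y)=0$ shows that the series
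$(\partial Y/\partial t^\alpha)(S)$ are $D_X$-closed. Their constant terms are
the $i(e_\alpha)$. Adding a combination of them to $D_Xb$, we get an odd
$D_X$-closed series $\tilde\zeta$ which agrees with $\zeta$ through order $n$.
Then $e^{\tilde\zeta}$ fixes $X$, so $e^\zeta$ can be replaced by
$e^\zeta e^{-\tilde\zeta}$, whose logarithm vanishes below order $n+1$. The
lemma follows by induction.
\end{proof}

We will use series of the form
\begin{equation} \label{eqn:shape}
\xi=\sum_{n\geq2}\sum_{j=1}^{n-1}\xi_{n,j}w^j,\qquad
S=wt+\sum_{n\geq3}\sum_{j=2}^{n-1}S_{n,j}w^j,
\end{equation}
where $\xi_{n,j}$ and $S_{n,j}$ have order $n$ and coefficients in $L$ and $H$
respectively. For these and $n\geq2$, the part of order $n$ in
$e^\xi*_D(w\Gamma)-Y(S)$ is
\begin{equation} \label{eqn:order}
w\Gamma_n-w\delta\xi_n-\Delta\xi_n-i(S_n)-w^nY_n+R_n .
\end{equation}
Here $R_n$ is built from the terms of order less than $n$ in
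$\Gamma,\xi,\delta\xi,\Delta\xi,Y,S$, and {\em it involves only the powers
$w^2,\dots,w^{n-1}$}. Indeed, the terms of order $m$ in $w\Gamma$, $\xi$,
$D\xi$ and $S$ involve only $w,\dots,w^m$. Each term of $R_n$ contains at
least two of them, including some $\xi_m$ or $S_m$ with $m\geq2$, in which
$w^m$ does not occur.

\begin{proposition} \label{prop:S}
There is a unique $S\in H[w][[t]]$ with $w\Gamma\sim Y(S)$. It does not depend
on $i$, $\Gamma$ or $Y$. Moreover, $e^\xi*_D(w\Gamma)=Y(S)$ with $\xi$ and $S$
of the form (\ref{eqn:shape}).
\end{proposition}

\begin{proof}
Uniqueness and independence follow from Lemmas \ref{lm:MC} and
\ref{lm:unique}. In order one the equation holds with $\xi_1=0$, $S_1=wt$.
Suppose it has been solved below order $n$, and put $\xi_n=S_n=0$ for the
moment. Both sides satisfy $F_D=0$, so their difference in order $n$, which is
$w\Gamma_n-w^nY_n+R_n$, is $D$-closed. By Lemma \ref{lm:D} it equals
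$i(h)+Db$, where $h$ involves $w,\dots,w^n$ and $b$ involves
$w,\dots,w^{n-1}$. The coefficients of $w$ and $w^n$ give
$$\Gamma_n=i(h_1)+\Delta b_1,\qquad -Y_n=i(h_n)+\delta b_{n-1}.$$
As $\Gamma_n$ is $\Delta$-exact and $Y_n$ is $\delta$-exact, $h_1=h_n=0$. Now
take $S_n=h$ and $\xi_n=b$.
\end{proof}

We call $S$ the {\em transition series} of $L$. The objects attached to a
second admissible algebra $L'$ will carry a prime.

\begin{proposition} \label{prop:natural}
If a Lie homomorphism $f:L\to L'$ induces $\varphi:H\to H'$, then
\begin{equation} \label{eqn:natural}
\varphi S(t)=S'(\varphi t).
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{lm:MC} gives $wf\Gamma(t)\sim w\Gamma'(\varphi t)$ and
$fY(t)\sim Y'(\varphi t)$. Hence
$$Y'(\varphi S)\sim fY(S)\sim wf\Gamma(t)\sim w\Gamma'(\varphi t)
\sim Y'(S'(\varphi t)),$$
and Lemma \ref{lm:unique} applies.
\end{proof}

For the converse we build a model of $L$ out of $S$ alone. Let $\Lambda$ denote
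the exterior algebra on $\delta$ and $\Delta$.

\begin{lemma} \label{lm:free}
Over a field, the free, projective and injective $\Lambda$-modules coincide,
and the tensor product of a free module with any module is free. A module is
free if and only if $\Ker\delta\cap\Ker\Delta=\Img\delta\Delta$ in it.
\end{lemma}

\begin{proof}
The first statement is standard, since $\Lambda$ is a finite-dimensional local
Hopf superalgebra. The equality clearly holds in a free module. Conversely,
elements whose images under $\delta\Delta$ form a basis of $\Img\delta\Delta$
generate a free submodule. This is a direct summand. If the equality holds,
its complement has zero socle and therefore vanishes.
\end{proof}

\begin{proposition} \label{prop:model}
There is an admissible algebra $M$ with $H(M)=H$, depending only on $H$ and
$S$, with the following property. For any admissible $L'$, every linear map
$\varphi:H\to H'$ satisfying (\ref{eqn:natural}) is induced by a Lie
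homomorphism $M\to L'$.
\end{proposition}

\begin{proof}
\noindent{\em Step 1. Construction.}
In this proof, $\Gamma=\sum_{n\geq1}\Gamma_n$ is an even series independent of
$w$, and $\xi$, $\eta$ are an odd and an even series of the form prescribed
for $\xi$ in (\ref{eqn:shape}). All their coefficients are independent
symbols. Let $M$ be the free Lie algebra over $\bk$ on these symbols. Give the
coefficients of order $n$ the weight $n$, and let $M_{\leq n}$ be the part of
weight at most $n$. Define an isomorphism $i:H\to M_{\leq1}$ by
$i(t)=\Gamma_1$. The formulas
$$\delta\Gamma=-\tfrac12[\Gamma\bullet\Gamma],\qquad \delta\xi=\eta,\qquad
\delta\eta=0$$
define a derivation with $\delta^2=0$.

Next consider the equation
\begin{equation} \label{eqn:model}
w\Gamma-P(\ad_\xi)(w\eta+\rho+w[\Gamma\bullet\xi])=Y(S)
\end{equation}
for unknown series $Y\in M[[t]]$ and $\rho$, the latter of the same form as
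$\eta$. By (\ref{eqn:order}) it says that $Y_1=\Gamma_1$ and
\begin{equation} \label{eqn:recursion}
\rho_n+w^nY_n=w\Gamma_n-w\eta_n-i(S_n)+R_n\qquad(n\geq2).
\end{equation}
The right hand side involves only $w,\dots,w^n$. So there is a unique solution,
and the coefficients of $\rho_n$ and $Y_n$ lie in $M_{\leq n}$. Define a
derivation by
$$\Delta\Gamma=0,\qquad\Delta\xi=\rho,\qquad\Delta\eta=-\delta\rho .$$
On generators one sees that $\delta\Delta+\Delta\delta=0$, so $D^2=\Delta^2$.
Equation (\ref{eqn:model}) now reads $e^\xi*_D(w\Gamma)=Y(S)$. Put
$\Omega=F_D(Y)$. Since $F_D(w\Gamma)=0$, (\ref{eqn:curv}) gives
$$\Omega(S)=-P(\ad_\xi)\Delta^2\xi .$$
If $\Omega$ and $\Delta^2\xi$ vanish below order $n$, it follows that
$w^n\Omega_n=-\Delta^2\xi_n$. The right hand side has degree less than $n$ in
$w$, so both sides vanish. Thus $\Omega=0$ and $\Delta^2\xi=0$. Also
$\Delta^2\eta=\delta\Delta^2\xi=0$. Hence $\Delta^2=0$ and
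$\Delta Y=-\frac12[Y\bullet Y]$.

\noindent{\em Step 2. Cohomology.}
Both operators preserve the filtration $M_{\leq n}$. The terms of
(\ref{eqn:recursion}) containing some $S_m$ with $m\geq2$ have weight less
than $n$. So the associated graded algebra is $\bk\otimes M^0$, where $M^0$ is
the result of Step 1 over $\bQ$ with $S=wt$. Let $N$ be the part of $M^0$ of a
fixed weight $n\geq2$. It is finite-dimensional, and we claim it is
$\Lambda$-free.

We use Quillen's theorem \cite[Appendix B]{Qui} that the bar-cobar construction
of a Lie algebra is a resolution. For an abelian Lie algebra it says that the
free Lie algebra on the coefficients of a general even series $X$, with
$dX=-\frac12[X\bullet X]$, is acyclic in weights at least two. Freely
adjoining pairs of generators $u,du$ does not change the cohomology, because
the derivation $du\mapsto u$ is a null-homotopy for the operator counting the
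new generators. Hence $N$ is $\delta$-acyclic. Modulo brackets,
(\ref{eqn:recursion}) gives in $M^0$
$$\rho_{m,1}\equiv\Gamma_m,\qquad\rho_{m,j}\equiv-\eta_{m,j-1}\quad(1<j<m),
\qquad Y_m\equiv-\eta_{m,m-1}$$
for $m\geq2$. So the coefficients of $Y$, $\xi$ and $\rho=\Delta\xi$ also
generate $M^0$ freely, and $N$ is $\Delta$-acyclic for the same reason.

Give the coefficients of $\Gamma_m$, $\xi_{m,j}$, $\eta_{m,j}$ the degrees
$1-m$, $j-m$, $j-m+1$, and the bracket degree zero. If $\deg t^\alpha=1$ and
$\deg w=-1$, then $w\Gamma$, $\xi$, $w\eta$ and $wt$ have degree zero, and by
(\ref{eqn:model}) so has $\rho$. Thus $\delta$ has degree one and $\Delta$ has
degree zero on $M^0$. Let $K=\Ker\Delta=\Img\Delta$ in $N$. The exact sequence
$0\to K\to N\xrightarrow{\Delta}K\to0$ gives
$H^j(K,\delta)\cong H^{j+1}(K,\delta)$ for all $j$. As $K$ is
finite-dimensional, these groups vanish. So
$\Ker\delta\cap\Ker\Delta=\delta K=\Img\delta\Delta$ in $N$, and the claim
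follows from Lemma \ref{lm:free}.

Therefore $M_{\leq n}/M_{\leq n-1}$ is free over $\bk\otimes\Lambda$ for
$n\geq2$, and $M$ is the direct sum of $i(H)$ and a free module. So $M$
satisfies (\ref{eqn:dd}) and $H(M)=H$. The bracket on $H$ vanishes because
$[\Gamma_1\bullet\Gamma_1]=-2\delta\Gamma_2$.

\noindent{\em Step 3. The homomorphism.}
Take $\Gamma',Y',\xi'$ for $L'$ as in Proposition \ref{prop:S}, and define a
map of Lie algebras $f:M\to L'$ by
$$f\Gamma=\Gamma'(\varphi t),\qquad f\xi=\xi'(\varphi t),\qquad
f\eta=\delta\xi'(\varphi t).$$
It commutes with $\delta$. By (\ref{eqn:natural}),
$e^{f\xi}*_D(wf\Gamma)=Y'(\varphi S)$. So the pair
$(\Delta f\xi,\,Y'(\varphi t))$ satisfies the same recursion
(\ref{eqn:recursion}) as $(f\rho,fY)$. Hence $f\rho=\Delta f\xi$, and $f$
commutes with $\Delta$. It induces $\varphi$ because
$f\Gamma_1=i'(\varphi t)$.
\end{proof}

\begin{theorem} \label{thm:Lie}
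Let $L$ and $L'$ be admissible. An isomorphism $\varphi:H\to H'$ is a Lie
equivalence if and only if $\varphi S(t)=S'(\varphi t)$. In that case it is
induced by two Lie quasi-isomorphisms $L\leftarrow M\to L'$.
\end{theorem}

\begin{proof}
Necessity follows from Proposition \ref{prop:natural}. For sufficiency, apply
Proposition \ref{prop:model} to the identity of $H$ and to $\varphi$.
\end{proof}

\section{Lie equivalences and formal Frobenius manifold structures}

A DGBV algebra is a unital graded commutative $\bk$-algebra $\cA$ with an odd
derivation $\delta$ and an odd operator $\Delta$, such that
$\delta^2=\Delta^2=\delta\Delta+\Delta\delta=0$ and
\begin{equation} \label{eqn:bracket}
[a\bullet b]=(-1)^{|a|}\bigl(\Delta(ab)-(\Delta a)b-(-1)^{|a|}a\Delta b\bigr)
\end{equation}
is a derivation of the product in $b$. Then $\Delta1=0$, and $\cA$ is a
bidifferential Lie algebra. We write $\cA\in\DGBV_q$ if (\ref{eqn:dd}) holds
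and the ring $H=H(\cA,\delta)$ has a finite homogeneous basis containing $1$.
Such an algebra is admissible by (\ref{eqn:bracket}).

An {\em integral} is a linear form $\int$ on $\cA$ with
\begin{equation} \label{eqn:integral}
\int(\delta a)b=(-1)^{|a|+1}\int a\,\delta b,\qquad
\int(\Delta a)b=(-1)^{|a|}\int a\,\Delta b .
\end{equation}
It is {\em nice} if $g(a,b)=\int ab$ is a perfect pairing on $H$. Then $H$ is a
Frobenius algebra. We write $\DGBV_{qi}$ for the algebras in $\DGBV_q$ equipped
with a nice integral.

For $a\in H[[t]]$, let $\partial_a$ be the corresponding vector field. In
multilinear identities we take the arguments $a,b,\dots$ to be even, adjoining
odd constants to $\bk$ if necessary. Put
$\delta_\Gamma=\delta+[\Gamma\bullet\cdot]$. We need the following facts from
\cite{Bar-Kon}, \cite[\S\S5--6]{Man} and
\cite[Propositions 2.2--2.5]{Cao-Zho}. For $\cA\in\DGBV_q$, the operators
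$\delta_\Gamma$ and $\Delta$ on $\cA[[t]]$ anticommute and satisfy
(\ref{eqn:dd}). The map $a\mapsto[\partial_a\Gamma]$ is an isomorphism
$H[[t]]\to H(\cA[[t]],\delta_\Gamma)$. So the rule
\begin{equation} \label{eqn:circ}
(\partial_a\Gamma)(\partial_b\Gamma)-\partial_{a\circ b}\Gamma
\in\Img\delta_\Gamma
\end{equation}
defines a product $\circ=\circ_t$ with unit $1$, which at $t=0$ is the product
of $H$. For $\cA\in\DGBV_{qi}$, the pair $(\circ,g)$ is the formal Frobenius
manifold of $\cA$, and there is a potential $\Phi$ with
$g(a\circ b,c)=\partial_a\partial_b\partial_c\Phi$.

An isomorphism of pointed formal Frobenius manifolds is linear in flat
coordinates. So it is an isometry $\varphi:H\to H'$ with
$\varphi(a\circ_tb)=\varphi a\circ'_{\varphi t}\varphi b$.

We use the familiar linearization of the Maurer-Cartan equation by the
exponential (see \cite{Bar, Ter}). By (\ref{eqn:bracket}) and the Leibniz rule,
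for even $X$ one has
\begin{equation} \label{eqn:exp}
D(e^Xb)=e^X\bigl(F_D(X)\,b+Db+[X\bullet b]\bigr).
\end{equation}
Hence $e^{w\Gamma}$ is $D$-closed, and we can define
$$J=\langle e^{w\Gamma}\rangle=1+wt+\cdots\in H[w][[t]].$$
This is Barannikov's period map. The next lemma is due to him \cite{Bar}; we
include a proof in our notation.

\begin{lemma} \label{lm:J}
For $a,b\in H$,
\begin{equation} \label{eqn:J}
\partial_a\partial_bJ=w\,\partial_{a\circ b}J .
\end{equation}
A solution of this system is determined by its terms of order zero and one.
\end{lemma}

\begin{proof}
Let $u$ be the left hand side of (\ref{eqn:circ}), and write
$\partial_a\partial_b\Gamma=\Delta c$. Differentiating $F_\delta(\Gamma)=0$
twice gives
$$\Delta u=[\partial_a\Gamma\bullet\partial_b\Gamma]
=-\delta_\Gamma\partial_a\partial_b\Gamma=\Delta\delta_\Gamma c .$$
So $u-\delta_\Gamma c$ lies in
$\Img\delta_\Gamma\cap\Ker\Delta=\Img\delta_\Gamma\Delta$. Changing $c$ by a
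$\Delta$-exact term, we may assume $u=\delta_\Gamma c$. By (\ref{eqn:exp}),
$$(\partial_a\partial_b-w\partial_{a\circ b})e^{w\Gamma}
=we^{w\Gamma}(\Delta c+w\delta_\Gamma c)=wD(e^{w\Gamma}c).$$
This proves (\ref{eqn:J}). For $n\geq2$, the part of order $n-2$ of
(\ref{eqn:J}) expresses the second derivatives of $J_n$ through
$J_1,\dots,J_{n-1}$, which gives the uniqueness.
\end{proof}

The definition of $J$ uses the multiplication of $\cA$. Its logarithm, however,
depends only on the bidifferential Lie algebra.

\begin{proposition} \label{prop:log}
For $\cA\in\DGBV_q$, the transition series is $S=\log J$, where the logarithm
is taken in the ring $H[w][[t]]$.
\end{proposition}

\begin{proof}
Suppose $F_D(X)=0$, and let $X(s)=e^{s\xi}*_DX$, which is polynomial in $s$ in
each order. Then $dX(s)/ds=-D\xi-[X(s)\bullet\xi]$, so
$$\frac{d}{ds}e^{X(s)}=-D(e^{X(s)}\xi)$$
by (\ref{eqn:exp}). Thus $\langle e^X\rangle$ is gauge invariant.

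Now form $e^t$ in $H[[t]]$, and put $Y=\log(1+i(e^t-1))\in\cA[[t]]$. The
coefficients of $Y$ lie in the subalgebra $\Ker\delta$, and the image of $Y$ in
$H(\cA,\delta)[[t]]$ is $t$. So $Y_1=i(t)$, and $Y_n$ is $\delta$-exact for
$n\geq2$. Since $\Delta e^Y=0$, (\ref{eqn:exp}) at $w=0$ gives
$F_\Delta(Y)=0$. Hence $Y$ is a $\Delta$-solution, and can be used to compute
$S$. We get
\[
J=\langle e^{w\Gamma}\rangle=\langle e^{Y(S)}\rangle
=\langle1+i(e^S-1)\rangle=e^S . \qedhere
\]
\end{proof}

Let $\Psi=\sum_{n\geq3}S_{n,2}$ be the coefficient of $w^2$ in $S$. The
coefficients of $w$ and $w^2$ in $J$ are $t$ and $\frac12t^2+\Psi$. So
(\ref{eqn:J}) gives
\begin{equation} \label{eqn:Psi}
a\circ b=ab+\partial_a\partial_b\Psi .
\end{equation}
For $\cA\in\DGBV_{qi}$, this says that $\Psi$ is the gradient of the part of
$\Phi$ of order at least four.

\begin{theorem} \label{thm:main}
Let $\cA,\cA'\in\DGBV_{qi}$, and let $\varphi:H\to H'$ be an isomorphism of
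$\bk$-modules. The following are equivalent.
\begin{itemize}
\item[(i)] $\varphi$ is an isomorphism of the formal Frobenius manifolds of
$\cA$ and $\cA'$.
\item[(ii)] $\varphi$ is an isomorphism of Frobenius algebras and a Lie
equivalence.
\item[(iii)] $\varphi$ is an isomorphism of Frobenius algebras, and is induced
by two Lie quasi-isomorphisms $\cA\leftarrow M\to\cA'$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (iii) implies (ii). Under (ii), Theorem \ref{thm:Lie} gives
$\varphi\Psi(t)=\Psi'(\varphi t)$, and (i) follows from (\ref{eqn:Psi}).

Assume (i). Setting $t=0$ shows that $\varphi$ is an isomorphism of Frobenius
algebras. The series $\varphi^{-1}J'(\varphi t)$ solves (\ref{eqn:J}) and
begins with $1+wt$, so it equals $J$. Since $\varphi$ is a ring isomorphism, it
commutes with the logarithm. Proposition \ref{prop:log} therefore gives
$\varphi S(t)=S'(\varphi t)$, and (iii) follows from Theorem \ref{thm:Lie}.
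\end{proof}

The theorem of Cao and Zhou is the case of (ii) $\Rightarrow$ (i) in which
$\varphi$ comes from a homomorphism of DGBV algebras. The following
consequence applies, for instance, to the polyvector fields of a compact
Calabi-Yau manifold. It should be compared with the formality theorem of
\cite{Bar-Kon}, which concerns $\delta$ alone.

\begin{corollary}
An algebra $\cA\in\DGBV_{qi}$ can be joined by Lie quasi-isomorphisms to a Lie
algebra with $\delta=\Delta=0$ if and only if its potential is cubic.
\end{corollary}

\begin{proof}
An admissible algebra with $\delta=\Delta=0$ is abelian, and its transition
series is $wt$. So by Theorem \ref{thm:Lie} the first condition means $S=wt$.
This implies $\Psi=0$. Conversely, if $\Psi=0$, then $J=e^{wt}$ by Lemma
\ref{lm:J}, and so $S=wt$.
\end{proof}

The algebra $M$ in Theorem \ref{thm:main} has no multiplication. Over a field
one can stay among DGBV algebras, and use only one map which is not
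multiplicative. We do not assert that the algebra $\cC$ below carries an
integral on cochains.

\begin{proposition} \label{prop:internal}
Let $\bk$ be a field and $\cA,\cA'\in\DGBV_q$. Every Lie equivalence $H\to H'$
is induced by a diagram $\cA\leftarrow\cE\to\cC\leftarrow\cA'$ with
$\cE,\cC\in\DGBV_q$, in which the first two arrows are quasi-isomorphisms of
DGBV algebras and the third is a Lie quasi-isomorphism.
\end{proposition}

\begin{proof}
\noindent{\em Step 1. Free constructions.}
For a Lie algebra $L$ and a graded vector space $W$, let $L*\Lie(W)$ be the
free product. Then $G(L,W)=\Sym(L*\Lie(W))$ is the Gerstenhaber algebra freely
generated by $L$ and $W$. We have $L*\Lie(W)=L\oplus\Lie(UL\otimes W)$, where
$UL$ is the enveloping algebra. By the Poincar\'e-Birkhoff-Witt theorem,
$L*\Lie(W)$ and $G(L,W)$ are therefore, up to parity, direct sums of images of
fixed symmetric group idempotents on the spaces
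$L^{\otimes p}\otimes W^{\otimes q}$. This decomposition is compatible with
homomorphisms and derivations of $L$ and with linear maps of $W$.

Suppose that $L$ is bidifferential and $W$ is a $\Lambda$-module, and let
$\delta,\Delta$ act as derivations of all operations. Then Lemma \ref{lm:free}
has two consequences.
\begin{itemize}
\item[(a)] If $W$ is free, $L*\Lie(W)$ is the sum of $L$ and a free module.
\item[(b)] If a Lie homomorphism $L\to L'$ is surjective with $\Lambda$-free
kernel, then so is $G(L,W)\to G(L',W)$.
\end{itemize}

Take $\cA\leftarrow M\to\cA'$ from Theorem \ref{thm:Lie}. By (a), we can
enlarge $M$ so that both maps are surjective. By (\ref{eqn:dd}) and Lemma
\ref{lm:free}, the quotients of $M$ and $\cA'$ by the images of $i(H)$ are
free. The kernel $F$ of $M\to\cA'$ is isomorphic to the kernel of the
surjection between these quotients, so it is free.

\noindent{\em Step 2. The algebra $\cE$.}
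Let $\Delta_0$ be the Chevalley-Eilenberg operator on $G(L,W)$. It satisfies
(\ref{eqn:bracket}), vanishes on $L*\Lie(W)$, and lowers the symmetric degree
by one. If $\delta$ and $\Delta_1$ are odd derivations of both operations, then
$\Delta=\Delta_0+\Delta_1$ satisfies (\ref{eqn:bracket}). Moreover $\delta^2$,
$\Delta^2$ and $\delta\Delta+\Delta\delta$ are derivations of both operations.
So we get a DGBV algebra as soon as these vanish on generators.

In this way $\cE_0=\Sym M$ is a DGBV algebra mapping onto $\cA$. We now use the
small object argument. Given $\cE_n\to\cA$ with kernel $K_n$, embed $K_n$ in a
free $\Lambda$-module $I_n$, and choose a linear complement $W_n$. Put
$\cE_{n+1}=G(M,W_0\oplus\dots\oplus W_n)$. Extend $\delta$ and $\Delta$ to
$W_n$ by their action on $I_n=K_n\oplus W_n\subset\cE_{n+1}$, and map $W_n$ to
zero in $\cA$. Let $\cE=\bigcup\cE_n$. Since $K_n\subset I_n\subset K_{n+1}$,
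the kernel of $\cE\to\cA$ is $\bigcup I_n$. It is free by the criterion of
Lemma \ref{lm:free}. So $\cE\in\DGBV_q$, and $\cE\to\cA$ is a
quasi-isomorphism.

\noindent{\em Step 3. The algebra $\cC$.}
The Gerstenhaber ideal $N\subset\cE$ generated by $F$ is stable under $\delta$
and $\Delta$. So $\cC=\cE/N=G(\cA',\bigoplus W_j)$ is a DGBV algebra, and
$\cA'\to\cC$ is a Lie homomorphism. Grade $N\cap\cE_{n+1}$ by
$(d_n,\dots,d_0,\ell)$, where $d_j$ is the degree in $W_j$ and $\ell$ is the
symmetric degree. Order these multidegrees lexicographically. The operators
$\delta,\Delta$ do not raise the multidegree. Their parts preserving it are the
derivations induced by the modules $M$ and $W_j=I_j/K_j$. By (b),
$N\cap\cE_{n+1}$ thus has a well-ordered filtration with free quotients, so it
is free. Hence the union $N$ is free, $\cC\in\DGBV_q$, and $\cE\to\cC$ is a
quasi-isomorphism. All three arrows commute with the maps from $M$, which gives
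the remaining assertions.
\end{proof}

\section{Recovery of the cohomology ring and sharpness of the hypotheses}

In this section $\bk$ is a field, with algebraic closure $\bar\bk$. The
condition on the ring $H$ cannot simply be erased from Theorem \ref{thm:main}:
if $\delta=\Delta=0$, every linear isomorphism is a Lie equivalence. We now
show that it is automatic as soon as the product $\circ$ varies enough.

A {\em character} is a unital homomorphism of $\bk$-algebras
$\varepsilon:H\to\bar\bk$. By (\ref{eqn:Psi}), it stays multiplicative for
$\circ_t$ if and only if $\varepsilon\Psi=0$.

\begin{theorem} \label{thm:ring}
Let $\cA\in\DGBV_q$.
\begin{itemize}
\item[(i)] Suppose that for every character $\varepsilon$, the series
$\varepsilon\Psi$ depends on at least one even coordinate. Then every Lie
equivalence $\varphi:H\to H'$, with $\cA'\in\DGBV_q$, is a ring isomorphism.
If moreover $\cA,\cA'\in\DGBV_{qi}$ and $\int'\varphi a=\int a$ for $a\in H$,
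then $\varphi$ is an isomorphism of formal Frobenius manifolds.
\item[(ii)] If $\varepsilon\Psi=0$ for some character, then there is a Lie
equivalence $H\to H$ which is not a ring isomorphism.
\end{itemize}
In particular, if $H$ is even, all Lie equivalences from $H$ are ring
isomorphisms if and only if $\varepsilon\Psi\neq0$ for every character.
\end{theorem}

\begin{proof}
By (\ref{eqn:J}), $\partial_1J-wJ$ is constant, where $\partial_1$ is the
derivative along the unit. It vanishes at $t=0$. So $\partial_1S=w\cdot1$.

We begin with (ii). The series $\varepsilon J$ and $e^{w\varepsilon(t)}$ both
solve (\ref{eqn:J}), and they agree through order one. Hence
$\varepsilon S=w\varepsilon(t)$. Composing with a linear retraction
$\bar\bk\to\bk$, we get $\lambda:H\to\bk$ with $\lambda S=w\lambda(t)$ and
$\lambda(1)=1$. The automorphism $\psi(a)=a+\lambda(a)1$ satisfies
$S(\psi t)=S(t)+w\lambda(t)1=\psi S(t)$. So it is a Lie equivalence, while
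$\psi(1)=2$.

For (i), identify $H'$ with $H$ by $\varphi$, so that $S'=S$, and extend
scalars to $\bar\bk$. Let $\mu\in\Hom(H\otimes H,H)$ be the difference of the
two ring structures. We show in three steps that $\mu=0$. The last assertion
of (i) then follows from Theorem \ref{thm:main}.

\noindent{\em Step 1. A Lie algebra annihilating $\mu$.}
Define $T\in\End(H)[w][[t]]$ by $Tb=w^{-1}\partial_bS$. It is the identity at
$t=0$. Substituting $J=e^S$ in (\ref{eqn:J}) gives
\begin{equation} \label{eqn:T}
w^{-1}(\partial_aT)b+(Ta)(Tb)=T(ab+\partial_a\partial_b\Psi).
\end{equation}
This holds for both ring structures, with the same $T$ and $\Psi$.
Subtracting, we find $\mu(Ta,Tb)=T\mu(a,b)$. From now on, products refer to the
ring structure coming from $\cA$, and $m_a$ denotes multiplication by $a$.

Let $\fh\subset\End(H)$ be the Lie superalgebra generated by the coefficients
of $\log T$. In any $\fh$-module, a vector fixed by $T$ is killed by $\log T$,
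hence by $\fh$. In particular $\fh$ kills $1\in H$ and $\mu$. The coefficient
of $w$ in $\log T$ is the operator $b\mapsto\partial_b\Psi$. So this operator
has coefficients in $\fh$, as does $T^{-1}\partial_aT$. By (\ref{eqn:T}), the
coefficients of $T^{-1}m_{Ta}T-m_a$ lie in $\fh$. This means that $T$ fixes
the class of $m$ in $\Hom(H,\End(H)/\fh)$. Hence
$$[X,m_a]-m_{Xa}\in\fh\qquad(X\in\fh,\ a\in H).$$
Thus $\fl=\fh+\{m_a:a\in H\}$ is a Lie superalgebra, and $\fh$ consists of
exactly those elements of $\fl$ which kill $1$.

\noindent{\em Step 2. An invariant rational tensor field.}
Let $v=\sum v^\alpha e_\alpha$ be the general even point of $H$. It becomes
invertible once the finitely many linear forms $\varepsilon(v)$ are inverted.
Let $\mu_v$ be the transform of $\mu$ by the automorphism $m_v$, that is,
$$\mu_v(a,b)=v\,\mu(v^{-1}a,v^{-1}b).$$
This is a rational function of $v$, homogeneous of degree $-1$. Its poles lie
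on the hyperplanes $\varepsilon(v)=0$.

For even $X\in\fh$, consider the operator $m_v^{-1}Xm_v-m_{v^{-1}Xv}$. Since
$m_v=\exp m_{\log v}$ formally near $v=1$, its Taylor coefficients there lie in
$\fl$. They kill $1$, so they lie in $\fh$, and the operator kills $\mu$. Let a
dot denote the Lie algebra action of $\End(H)$ on tensors. Transforming by
$m_v$, we obtain
\begin{equation} \label{eqn:invariant}
X\cdot\mu_v=m_{v^{-1}Xv}\cdot\mu_v=\partial_{Xv}\,\mu_v ,
\end{equation}
where $\partial_{Xv}$ is the derivative along the linear vector field
$v\mapsto Xv$.

\noindent{\em Step 3. There are no poles.}
Expand $\mu_v$ in a basis of tensors and in monomials in the odd coordinates.
The coefficients are ordinary rational functions. Suppose their largest pole
order along $\varepsilon(v)=0$ is $r\geq1$. By hypothesis
$\varepsilon\,\partial_b\Psi\neq0$ for some even $b$. So some coefficient
$X\in\fh$ of $b\mapsto\partial_b\Psi$ is even and has $\varepsilon X\neq0$.
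Since $X1=0$ and $\varepsilon(1)=1$, the linear form $\varepsilon(Xv)$ is not
divisible by $\varepsilon(v)$. As
$$\partial_{Xv}\,\varepsilon(v)^{-r}=-r\,\varepsilon(Xv)\,\varepsilon(v)^{-r-1},$$
the right hand side of (\ref{eqn:invariant}) has a pole of order $r+1$. The
left hand side has a pole of order at most $r$, a contradiction. So $\mu_v$ is
a polynomial. Being homogeneous of degree $-1$, it vanishes, and
$\mu=\mu_1=0$.
\end{proof}

When $H$ has an odd part, the theorem leaves open the case in which no
$\varepsilon\Psi$ vanishes but some $\varepsilon\Psi$ involves only odd
coordinates.

Suppose that $\bk=\bar\bk$, $\cA\in\DGBV_{qi}$ and $H$ is even. If
$\varepsilon\Psi=0$, the vector $s$ with $g(s,\cdot)=\varepsilon$ satisfies
$a\circ s=\varepsilon(a)s$. If $\circ$ is generically semisimple, a multiple of
$s$ is then a constant idempotent, which splits off a one-dimensional factor.
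So (i) covers every generically semisimple Frobenius manifold without such a
factor. Here is a geometric case with odd cohomology.

\begin{example} \label{ex:surface}
Let $\Sigma$ be a compact Riemann surface of genus at least two, with an area
form $\omega$ of total area one. Let $\iota$ be the contraction
$f\omega\mapsto f$. The real de Rham algebra, with $\delta=d$ and
$\Delta=d\iota-\iota d$, is in $\DGBV_{qi}$ \cite{Mer}. Write
$i(t)=t^0+\theta+s\omega$, where $\theta$ is the general harmonic $1$-form with
odd coordinates as coefficients. Put $\theta^2=r\omega$ and
$\sigma=\int\theta^2$. Locally $\theta$ has two odd components, and $r$ is a
multiple of their product. So $r\theta=0$ and $r^2=0$. Set
$$\Gamma=f+\theta+s\omega,\qquad f=t^0-\frac{r-\sigma}{2(1+s)} .$$
Then $\Delta\Gamma=0$ and $d(f\theta)=0$, whence
$F_\delta(\Gamma)=(1+s)df+\frac12dr=0$. Functions of mean zero are
$\Delta$-exact, so $\Gamma$ is a $\delta$-solution. The only character is
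$\varepsilon(a)=\int\omega a$. Taking the coefficient of $w^2$ in
$\varepsilon J=\int\omega e^{w\Gamma}$ gives
$$\varepsilon\Psi=\frac12\int f^2\omega-\frac12(t^0)^2
=-\frac{\sigma^2}{8(1+s)^2}.$$
The intersection form has rank at least four, so $\sigma^2\neq0$, and Theorem
\ref{thm:ring}(i) applies.
\end{example}

Neither differential can be omitted from Theorem \ref{thm:main}. Indeed, for
any $\cA\in\DGBV_{qi}$, the solutions $\Gamma$ and $Y$ define
quasi-isomorphisms to $(\cA,\delta)$ and $(\cA,\Delta)$ from Quillen's
resolution of the abelian Lie algebra $H$. But $H$, as a DGBV algebra with zero
differentials, has a cubic potential, while Example \ref{ex:surface} does not.

Our last two examples come from one construction. Let $V$ be a
finite-dimensional $\Lambda$-module with an even, nondegenerate, graded
symmetric form $g$, for which $\delta$ and $\Delta$ obey the sign rules
(\ref{eqn:integral}). Let $C$ be an even graded symmetric trilinear form, and
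define $a\star b$ by $g(a\star b,e)=C(a,b,e)$. Suppose that $V\star V$ and
$\delta V$ lie in a $\Delta$-stable isotropic subspace $U$. Then $U\star V=0$
and $\delta U=0$. Put
$$\cA=\bk1\oplus V\oplus\bk\omega,\qquad ab=a\star b+g(a,b)\omega,\qquad
a\omega=\omega^2=0\qquad(a,b\in V).$$
Let $\delta$ and $\Delta$ kill $1$ and $\omega$, and let $\int$ be the
coefficient of $\omega$. For $a,b,e\in V$ we have $(ab)e=C(a,b,e)\omega$, so
$\cA$ is associative. The operator $\delta$ is a derivation, since both sides
of the Leibniz rule vanish on $V\otimes V$. Finally,
$$\Delta(abe)=0,\qquad\Delta(ab)\,e=(-1)^{|a|+|b|}ab\,\Delta e .$$
So in the seven-term identity which says that $\Delta$ has order two, one term
vanishes and the other six cancel in pairs. Thus $\cA$ is a DGBV algebra with
an integral whose pairing is perfect. Below we list the nonzero values of $g$
and $C$ on basis vectors, up to permutation.

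\begin{example} \label{ex:Massey}
{\em Theorem \ref{thm:main} applies to algebras which are not
quasi-isomorphic.} Let $V$ be the sum of the free $\Lambda$-module on an odd
vector $v$ and a trivial module with even basis vectors $x,y,x^*,y^*$ and odd
ones $\theta,\theta^*$. For $c\in\{0,1\}$, put
\begin{gather*}
g(x,x^*)=g(y,y^*)=g(\theta,\theta^*)=g(v,\delta\Delta v)=g(\delta v,\Delta v)=1,\\
C(x,x,\Delta v)=1,\qquad C(v,y,\theta)=c .
\end{gather*}
Take for $U$ the span of $x^*,y^*,\theta^*,\delta v,\delta\Delta v$. This gives
two $12$-dimensional algebras $\cA_0,\cA_1\in\DGBV_{qi}$. The part of the
product depending on $c$ takes values in $\Ker\Delta$, and vanishes when an
argument lies in $\Img\Delta$. So the two brackets coincide. The Frobenius
algebras on cohomology coincide too, since $y\theta$ is exact. Hence the
identity is a Lie quasi-isomorphism which identifies the Frobenius manifolds.

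We have $x^2=\delta v$, $xy=0$ and $vy=\pm c\,\theta^*$. So in $\cA_1$ the
Massey product of $x,x,y$ is $\pm[\theta^*]\neq0$, with zero indeterminacy. In
$\cA_0$, the basis vectors other than $\Delta v$ and $\delta\Delta v$ span a
quasi-isomorphic differential subalgebra, in which $v$ and $\delta v$ span an
acyclic ideal with quotient $H$. So $(\cA_0,\delta)$ is formal and
$(\cA_1,\delta)$ is not. The two algebras therefore cannot be joined by
quasi-isomorphisms in the sense of \cite{Cao-Zho}, \cite{Dru-Val} or
\cite{Wen}.
\end{example}

\begin{example} \label{ex:degenerate}
{\em The $\delta\Delta$-lemma cannot be weakened to degeneration.} Let $V$ have
even basis vectors $x,y,p,u$, an odd one $q$, and their duals, with
$g(a,a^*)=1$. Put
\begin{gather*}
\delta u=\Delta p=q,\qquad\delta q^*=-u^*,\qquad\Delta q^*=p^*,\\
C(x,x,p^*)=1,\qquad C(y,y,u)=c,
\end{gather*}
all other values of $\delta$ and $\Delta$ being zero. Take for $U$ the span of
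$x^*,y^*,p,q,u^*$. As before, neither the bracket nor the Frobenius algebra
$H(\cA_c,\delta)$ depends on $c$. The latter has the basis
$1,\omega,x,y,p,x^*,y^*,p^*$. All these vectors are $\Delta$-closed except $p$,
which extends to the $(\delta+z\Delta)$-cocycle $p-zu$. So the Hodge-to-de Rham
spectral sequence degenerates.

For an even parameter $\tau$, the series $X=\tau x-\frac12\tau^2u$ satisfies
$F_\delta(X)=0$. Along this curve, the tangent algebra of the moduli space is
the cohomology of $\delta_X=\delta+[X\bullet\cdot]$, whichever good basis is
used to define the flat structure. One computes
$$\delta_Xy=0,\qquad\delta_Xq=0,\qquad\delta_Xq^*=-u^*-\tau x^*,\qquad
y^2=c\,u^* .$$
Since $q$ and $q^*$ span the odd part, $[y]^2$ vanishes for $c=0$ and not for
$c=1$. So the identity map preserves the bracket, both differentials, the
integral and the cohomology ring, but not the multiplication of tangent
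vectors.
\end{example}

\end{document}
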